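\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\renewcommand{\P}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\ord}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\cv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{Tukey depth and the convex hull of a dependent sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
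\maketitle

\begin{abstract}
Hayakawa, Lyons and Oberhauser proved that the number $N$ of independent observations in $\R^d$ needed to capture a point of Tukey depth $\alpha$ in their convex hull satisfies $1/2\le\alpha N\le 3d+1$.
We extend this to dependent observations.
If they are an arbitrary function of a stationary Markov chain with spectral gap $\gamma$, reversible or not, then the hull of the first $n$ misses the point with probability at most $\exp(C_\delta d-(1-\delta)\gamma\alpha n)$, for every $\delta>0$.
Hence $1/2\le\alpha N\le Cd/\gamma$, with no logarithmic factor, no mixing time and no assumption on the distribution.
Both the order $d/\gamma$ and the coefficient of $\gamma\alpha n$ are optimal.
For observations that are only pairwise independent, we prove $N\le\lceil16d^2/\alpha\rceil$ and show that the order $d^2/\alpha$ is optimal.
\end{abstract}

\section{Introduction}
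Suppose that points of $\R^d$ are produced by a Markov chain.
How long must the chain run before their convex hull contains a prescribed point $\theta$?

Let $\X=(X_1,X_2,\ldots)$ be a sequence of copies of a $d$-dimensional random vector $X$, not necessarily independent.
For $\ve\ge0$, put
\[
 p^\ve_{n,\X}(\theta):=\P{\dist(\theta,\cv\{X_1,\ldots,X_n\})\le\ve},
 \qquad
 \alpha^\ve_X(\theta):=\inf_{\|c\|=1}\P{\ip{c,X-\theta}\le\ve}.
\]
We omit $\ve$ when it is zero, so that $\alpha_X$ is the Tukey depth, and we set
\[
 N_\X(\theta):=\inf\{n\mid p_{n,\X}(\theta)\ge1/2\}.
\]
For independent copies and $\alpha_X(\theta)>0$, the main theorem of \citet{hlo} states that
\begin{equation}\label{eq:hlo}
 \frac12\le\alpha_X(\theta)N_\X(\theta)\le3d+1 .
\end{equation}
It comes from a bound on $1-p^\ve_{n,\X}$ that decays essentially like $e^{-\alpha_X^\ve n}$ once $n\gg d/\alpha_X^\ve$.
The distribution of $X$ is arbitrary, which has made the result useful in kernel quadrature \citep{hay26} and in the study of random polytopes \citep{paf26}.
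Independence is the only hypothesis, and those authors point out that their combinatorial argument appears to depend on it fully.
Our purpose is to find the correct form of \eqref{eq:hlo} under two standard weakenings of this hypothesis.

Throughout, $\ip{\cdot,\cdot}$ and $\|\cdot\|$ are Euclidean, matrices carry the operator norm unless otherwise stated, and $\preceq$ is the positive semidefinite order.
The letter $C$ denotes absolute constants, which may vary from line to line.

\subsection{Markov samples}
Let $Z_1,Z_2,\ldots$ be a stationary Markov chain on a measurable space, with transition operator $P$ and marginal law $\pi$.
We say that it has \emph{gap} $\gamma\in(0,1]$ if
\begin{equation}\label{eq:gap}
 \int\phi\,(I-P)\phi\dd\pi\ge\gamma\Var_\pi(\phi)
 \qquad\text{for all real }\phi\in L^2(\pi).
\end{equation}
For a reversible chain, this says that the usual spectral gap is at least $\gamma$.
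We assume neither reversibility nor aperiodicity.
We call $\X$ a \emph{Markov sample with gap $\gamma$} if $X_t=F(Z_t)$ for such a chain and a measurable map $F$ into $\R^d$.
Independent samples have gap $1$.
Markov samples arise in randomized cubature whenever the measure to be reduced is accessible only through Markov chain Monte Carlo.

\subsection{Halfspaces and dependent samples}
Absorption of the origin has been studied for particular processes.
Following work of \citet{eld14}, \citet[Theorem C]{ty17} showed that a random walk on the sphere with a fixed step angle absorbs the origin in $\ord{d}$ steps.
Their proof uses the Gaussian structure of that walk.

For a general chain, one can thin the trajectory until it is nearly independent and then apply \eqref{eq:hlo}.
This costs a mixing time, which \eqref{eq:gap} does not control.
Another route is the container lemma of \citet{bkms}.
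For the uniform distribution on a finite set, it provides $(d/\alpha)^{\ord{d}}$ sets of measure at least $\alpha/2$ such that every halfspace of measure at least $\alpha$ includes one of them.
A union bound then gives $N_\X=\ord{d\log(2d/\alpha)/(\gamma\alpha)}$ at depth $\alpha$.
This is the best general estimate that we can extract from the literature.
We remove its logarithm by replacing the union bound with a matrix inequality in dimension $e^{\ord{d}}$.

\subsection{Organization of the paper}
The main sections are as follows.
\begin{itemize}
 \item Section \ref{sec:mat}: A matrix hitting bound, and matrices representing rational functions
 \item Section \ref{sec:root}: Approximate square roots of affine functions
 \item Section \ref{sec:markov}: Bounds of $p_{n,\X}^\ve$ and $N_\X$ for Markov samples
 \item Section \ref{sec:pair}: Bounds of $N_\X$ for pairwise independent samples
\end{itemize}
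Sections \ref{sec:mat} to \ref{sec:markov} lead to the main result (Theorem \ref{thm:main}):
\begin{thm*}
Let $\X$ be a $d$-dimensional Markov sample with gap $\gamma$.
For all $\theta\in\R^d$, $\ve\ge0$, $\delta\in(0,1)$ and $n\ge1$,
\[
 1-p_{n,\X}^\ve(\theta)\le\exp\left(C\delta^{-15}d-(1-\delta)\gamma\alpha_X^\ve(\theta)n\right).
\]
In particular, $1/2\le\alpha_X(\theta)N_\X(\theta)\le Cd/\gamma$ whenever $\alpha_X(\theta)>0$.
\end{thm*}
\noindent
The plan of the proof is this.
If the hull misses $\theta$, some affine function $f$ is positive on the whole sample although it is negative on a set of substantial measure.
If $g^2\approx|f|$, the bounded rational expression $(g^2-f)^2/(g^4+f^2)$ detects the sign of $f$.
Section \ref{sec:root} finds such a $g$ in one of $e^{\ord{d}}$ linear spaces of dimension $\ord{d}$.
Section \ref{sec:mat} controls a bounded rational function of $\ord{d}$ parameters along the chain, even when the parameters depend on the trajectory.

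In Section \ref{sec:pair}, a separate and shorter argument gives the following (Theorem \ref{thm:pair}):
\begin{thm*}
If $X_1,X_2,\ldots$ are pairwise independent and $\alpha_X(\theta)>0$, then $N_\X(\theta)\le\lceil16d^2/\alpha_X(\theta)\rceil$.
\end{thm*}
\noindent
Section \ref{sec:app} contains applications and Section \ref{sec:end} concludes.
The examples in Appendix \ref{sec:ex} show that both theorems have the optimal order.
In the proofs we translate $\theta$ to the origin and drop it from the notation.

\section{General matrix estimates}\label{sec:mat}
We begin with radial isotropic position \citep{tyl87,bar98,for02}, a familiar tool in the study of halfspaces \citep{dkt21}.
A proof of the version we need is included for convenience.

\begin{lem}\label{lem:iso}
Let $\lambda$ be a probability measure on $\R^D$ that vanishes on every linear hyperplane.
There is a unique positive definite $A$ with $\det A=1$ and
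\[
 \int\frac{(Ax)(Ax)^\top}{\|Ax\|^2}\dd\lambda(x)=\frac ID .
\]
It depends continuously on $\lambda$ in total variation.
\end{lem}
\begin{proof}
By compactness of the sphere, there is $b\in(0,1)$ with
$\sup_{\|u\|=1}\lambda\{|\ip{u,x}|\le b\|x\|\}<1/(2D)$.
If $\det A=1$, the ratio $\|Ax\|/\|x\|$ is always at least $\|A\|^{1-D}$, and it is at least $b\|A\|$ off a set of measure $1/(2D)$.
Thus
\[
 \int\log\frac{\|Ax\|}{\|x\|}\dd\lambda\ge\log b+\frac12\log\|A\| .
\]
The left side therefore has a minimizer with $\|A\|\le b^{-2}$, which we can take positive definite by polar decomposition.
Differentiating along $e^{tS}A$, for symmetric traceless $S$, gives the identity.

Suppose that $A_1,A_2$ are two solutions.
Write $y=A_1x$ and $A_2A_1^{-1}=OQ$, with $O$ orthogonal and $Q$ positive definite.
For a top unit eigenvector $u$ of $Q$, we have $\ip{u,Qy}^2/\|Qy\|^2\ge\ip{u,y}^2/\|y\|^2$, and both sides have integral $1/D$.
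Hence almost every $y$ lies in the top eigenspace, so $Q=I$ and $A_1=A_2$.
Finally, the same $b$ works in a neighborhood of $\lambda$, so continuity follows from compactness and uniqueness.
\end{proof}

Next we give a matrix form of the fact that a chain avoids a set of measure $\kappa$ with probability at most about $e^{-\gamma\kappa n}$.
The proof combines the energy estimate of \citet{wu00} for Feynman--Kac semigroups with the complex interpolation method of \citet{sbt17} and \citet{glss18}.

\begin{lem}\label{lem:hit}
Let $(Z_t)$ have gap $\gamma$, and let $\kappa\in[0,1)$.
Let $W$ be a bounded measurable map from the state space to the real positive definite $D\times D$ matrices, with $\int W^{-1}\dd\pi\preceq(1-\kappa)I$.
Then the event
\[
 \mathcal E:=\{\text{some unit $\psi\in\R^D$ satisfies $\ip{W(Z_t)\psi,\psi}\le1$ for all $t\le n$}\}
\]
has probability at most $2De^{-\gamma\kappa(n-1)}$.
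\end{lem}
\begin{proof}
Put $A:=\gamma(I-(1-\kappa)W)$.
For $\phi\in L^2(\pi;\mathbb C^D)$ with mean $m$, the Cauchy--Schwarz inequality gives
\[
 \|m\|^4=\left|\int\ip{\phi,m}\dd\pi\right|^2\le(1-\kappa)\|m\|^2\int\ip{W\phi,\phi}\dd\pi .
\]
Applying \eqref{eq:gap} to the real and imaginary parts of the coordinates of $\phi$, we deduce
\begin{equation}\label{eq:form}
 \int\ip{A\phi,\phi}\dd\pi\le\gamma\left(\int\|\phi\|^2\dd\pi-\|m\|^2\right)\le\re\int\ip{(I-P)\phi,\phi}\dd\pi .
\end{equation}

Let $(J_t)_{t\ge0}$ be an independent Poisson process of rate one, and put $T:=n-1$.
For $\zeta\in\mathbb C$, define $F_t(\zeta)$ by $F_0=I$ and $\partial_tF_t=\zeta F_tA(Z_{1+J_t})$.
This is a finite product of matrices of the form $e^{\zeta sA(z)}$, so it is entire in $\zeta$ and
\begin{equation}\label{eq:bdd}
 \bigl|\log\|F_T(\zeta)\|\bigr|\le T\,|\re\zeta|\,\sup_z\|A(z)\| .
\end{equation}
By conditioning on the first jump, the Hermitian matrices $\Phi_t(z):=\E{F_tF_t^*\mid Z_1=z}$ satisfy
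\[
 \partial_t\Phi_t=(P-I)\Phi_t+\zeta A\Phi_t+\bar\zeta\Phi_tA,\qquad\Phi_0=I .
\]
Regard this as an equation in $L^2(\pi)$ with the Hilbert--Schmidt inner product on matrices.
If $\re\zeta=1/2$, then \eqref{eq:form}, applied to the columns of $\Phi_t$, yields
\[
 \tfrac12\partial_t\|\Phi_t\|_{L^2}^2=\re\ip{(P-I)\Phi_t,\Phi_t}_{L^2}+\ip{A\Phi_t,\Phi_t}_{L^2}\le0 .
\]
Hence $\E{\|F_T(\zeta)\|^2}\le\ip{\Phi_T,I}_{L^2}\le D$ on that line.

Assume $\P{\mathcal E}>0$, and let $\mathcal E':=\mathcal E\cap\{J_T\le T\}$.
The integer $T$ is a median of $J_T$, so $\P{\mathcal E'}\ge\P{\mathcal E}/2$.
The function $u(\zeta):=\E{\log\|F_T(\zeta)\|\mid\mathcal E'}$ is continuous and subharmonic.
By \eqref{eq:bdd}, it is bounded on the strip $0\le\re\zeta\le1/2$ and vanishes on its left edge.
By Jensen's inequality, it is at most $\frac12\log(D/\P{\mathcal E'})$ on the right edge.
The maximum principle gives
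\[
 u(x)\le x\log\frac D{\P{\mathcal E'}},\qquad0\le x\le\frac12 .
\]
On $\mathcal E'$, the vector $\psi$ satisfies $\ip{A(Z_{1+J_t})\psi,\psi}\ge\gamma\kappa$ for all $t\le T$.
Therefore $\|F_T(x)\|\ge\ip{F_T(x)\psi,\psi}\ge1+x\gamma\kappa T-\ord{x^2}$, with a deterministic error bound.
Letting $x\searrow0$, we obtain $\gamma\kappa T\le\log(D/\P{\mathcal E'})$.
\end{proof}

The following lemma supplies the matrices to which we apply this bound.
It is important that the first inequality in \eqref{eq:rat} holds pointwise, because we shall use it at parameters that depend on the sample.

\begin{lem}\label{lem:rat}
Let $\lambda$ be an absolutely continuous probability measure on $\R^s$, let $k\ge r\ge1$ be integers, and put $D:=\binom{k+s}s$.
There is a continuous map $w\mapsto\psi_w$ from $\R^s$ to the unit sphere of $\R^D$ with the following property.
For real polynomials $u\not\equiv0$ and $v$ of degree at most $r$ with $|v|\le|u|$ on $\R^s$, there is a symmetric matrix $0\preceq G\preceq I$, continuous in $(u,v)$, such that
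\begin{equation}\label{eq:rat}
 \ip{G\psi_w,\psi_w}\le\frac{v(w)^2}{u(w)^2}\quad\text{if }u(w)\ne0,
 \qquad
 \int\left(\frac{v(w)^2}{u(w)^2}-\ip{G\psi_w,\psi_w}\right)\dd\lambda(w)\le\frac{rs}k .
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal P_k$ be the space of polynomials of degree at most $k$, which has dimension $D$.
A nonzero polynomial is nonzero $\lambda$-almost everywhere, so Lemma \ref{lem:iso} applies to the law of the vector of monomials.
It gives a basis $p_1,\ldots,p_D$ of $\mathcal P_k$ such that
\[
 \Sigma:=\sum_ip_i^2>0,\qquad\psi_w:=\frac{(p_i(w))_{i=1}^D}{\sqrt{\Sigma(w)}},\qquad\int\psi_w\psi_w^\top\dd\lambda=\frac ID .
\]
Identify $\mathcal P_k$ with $\R^D$ through this basis. For $q\in\mathcal P_k$, we then have
\begin{equation}\label{eq:rep}
 \ip{q,\psi_w}=\frac{q(w)}{\sqrt{\Sigma(w)}},\qquad\|q\|^2=D\int\frac{q^2}\Sigma\dd\lambda .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $u\mathcal P_{k-r}$.
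Define $R$ by $R(up):=vp$ for $p\in\mathcal P_{k-r}$, and by $R:=0$ on the orthogonal complement.
Multiplication by $u$ is injective, so $R$ is well defined and continuous in $(u,v)$.
The second identity in \eqref{eq:rep} gives $\|R\|\le1$.
The first gives $R^\top\psi_w=(v(w)/u(w))\Pi\psi_w$ when $u(w)\neq0$.
Thus $G:=RR^\top$ satisfies
\[
 \ip{G\psi_w,\psi_w}=\frac{v(w)^2}{u(w)^2}\|\Pi\psi_w\|^2 .
\]
It remains to observe that
\[
 \int(1-\|\Pi\psi_w\|^2)\dd\lambda=\frac{D-\dim\mathcal P_{k-r}}D\le\frac{r(D-\dim\mathcal P_{k-1})}D=\frac{rs}{k+s}.\qedhere
\]
\end{proof}

\section{Approximate square roots of affine functions}\label{sec:root}
This section does not involve the chain. Its aim is the following assertion.

\begin{prop}\label{prop:root}
There is an absolute constant $C_0$ with the following property.
Let $\nu$ be an absolutely continuous probability measure on $\R^d$, let $V$ be an $r$-dimensional linear space of affine functions, and let $\rho\in(0,1)$.
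Then there is a family $\mathcal U$ of at most $\exp(C_0r\rho^{-7})$ linear spaces of Borel functions, each of dimension at most $14r$, such that for every $f\in V$ there are $U\in\mathcal U$ and $g\in U$ with
\[
 \nu\{e^{-\rho}|f|\le g^2\le e^\rho|f|\}\ge1-\rho .
\]
\end{prop}

We use three known results.
\begin{itemize}
\item[(F1)] For $q\ge l$ real polynomials $p_i$ of degree at most $4$ in $l$ variables, the vector $(\one_{\{p_i\le0\}})_{i=1}^q$ takes at most $(Cq/l)^l$ values \citep{war68}.
\item[(F2)] If $\nu'$ is the empirical measure of $M$ independent points with law $\nu$, the expected supremum of $|\nu'(E)-\nu(E)|$ over a class of VC dimension $l$ is at most $C\sqrt{l/M}$ \citep[Theorem 8.3.23]{ver18}.
\item[(F3)] If $\sum_{j=1}^Mv_jv_j^\top=I$ in $\R^r$, there is a set $S$ of at least $r/7$ indices such that the Gram matrix of $(v_j)_{j\in S}$ has least eigenvalue at least $r/(4M)$.
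For $r\ge4$, this is \citet[Theorem 2]{ss12} with $L=I$ and $\epsilon=1/2$, which gives $\lfloor r/4\rfloor$ indices. For $r\le3$, take one longest vector.
\end{itemize}

We also need to know that leverage scores are nearly constant on the pieces of a small convex cover.
For vectors $a_1,\ldots,a_M$ spanning $\R^r$ and for $t\in\R^M$, put
\[
 H(t):=\sum_{j=1}^Me^{t_j}a_ja_j^\top,\qquad\tau_j(t):=e^{t_j}a_j^\top H(t)^{-1}a_j\in[0,1].
\]

\begin{lem}\label{lem:piece}
For each positive integer $L$, the space $\R^M$ is covered by at most $(L+1)^M$ convex sets such that any $t,t'$ in the same set satisfy
\[
 \|\tau(t)-\tau(t')\|^2\le\frac{8M\log(L+1)}L .
\]
\end{lem}
\begin{proof}
The function $\Lambda:=\log\det H$ has gradient $\tau$.
Its Hessian is $\mathrm{diag}(\tau)-(\Pi_{ij}^2)_{i,j}$, where $\Pi_{ij}:=e^{(t_i+t_j)/2}a_i^\top H^{-1}a_j$.
By the Schur product theorem, this Hessian is $\preceq I$.
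By the Cauchy--Binet formula,
\[
 (\det H(t))^L=\sum_{m\in\{0,\ldots,L\}^M}b_me^{\ip{m,t}},\qquad b_m\ge0 .
\]
For $b_m>0$, let $\ell_m(t):=(\log b_m+\ip{m,t})/L$, and consider the convex set on which $\ell_m$ is the largest of these affine functions.
We have $\Lambda-\ell_m\ge0$ everywhere, and $\Lambda-\ell_m\le M\log(L+1)/L$ on that set.
A nonnegative function $\phi$ with Hessian $\preceq I$ satisfies $\|\nabla\phi\|^2\le2\phi$, as one sees by evaluating it at $t-\nabla\phi(t)$.
Hence $\|\tau(t)-m/L\|^2\le2M\log(L+1)/L$ on that set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:root}]
We use induction on $r$, for all $\rho$ simultaneously. For $r=0$, the zero space suffices.
Let $r\ge1$ and $\eta:=\eta_0\rho$, where $\eta_0$ is a sufficiently small absolute constant. Put
\[
 M:=\lceil r\eta^{-6}\rceil,\qquad\sigma:=\frac{\eta^3r}M\ge\frac{\eta^9}2,\qquad L:=\lceil\eta^{-20}\rceil,\qquad J:=\left\lceil\frac{12}\eta\log\frac1\eta\right\rceil .
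\]

\emph{Step 1: discretization.}
Let $\mathcal C$ consist of the Boolean combinations of at most six sets of the form $\{|f_1f_2|\le|f_3f_4|\}$, with $f_i\in V$.
Membership of a given point in one such set is a polynomial inequality of degree at most $4$ in $4r$ parameters.
By (F1), $\mathcal C$ has VC dimension at most $Cr$.
By (F2), there are points $x_1,\ldots,x_M$ whose empirical measure $\nu'$ satisfies
\begin{equation}\label{eq:vc}
 |\nu'(E)-\nu(E)|\le C\eta^3\qquad(E\in\mathcal C).
\end{equation}
Identify $V$ with $\R^r$ and write $f(x_j)=\ip{f,a_j}$.
Since $\nu$ is absolutely continuous, we may also require that the $a_j$ are nonzero and span $\R^r$.

Call $f$ \emph{generic} if all $f(x_j)$ are nonzero; such functions are dense in $V$.
For generic $f$, put $t(f):=(-2\log|f(x_j)|)_{j=1}^M$, and assign to $f$ a piece of the cover in Lemma \ref{lem:piece} that contains $t(f)$.
For each piece that occurs, fix one generic function assigned to it as its representative.
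Now let $f$ be generic, let $f_0$ be the representative of its piece, and write $t:=t(f)$.

\emph{Step 2: indices with $\tau_j(t)>\sigma$.}
The midpoint $\bar t:=(t+t(f_0))/2$ lies in the same piece as $t$.
So the number of indices with $\tau_j(t)>\sigma$ and $\tau_j(\bar t)<\sigma/2$ is at most
\[
 \frac{32M\log(L+1)}{L\sigma^2}\le128M\eta^2\log(L+1)\le\eta M .
\]
Let $h\in V$ be a centered Gaussian vector with covariance $H(\bar t)^{-1}$.
As $e^{\bar t_j}=1/|f(x_j)f_0(x_j)|$, the ratio $h(x_j)^2/|f(x_j)f_0(x_j)|$ is distributed as $\tau_j(\bar t)\xi^2$, with $\xi$ standard normal.
If $\tau_j(\bar t)\ge\sigma/2$, it lies in $(\eta^2\sigma/2,1/\eta]$ with probability at least $1-2\eta$.
Hence we can fix $h\in V$ such that
\begin{equation}\label{eq:high}
 \eta^{12}h(x_j)^2\le|f(x_j)f_0(x_j)|<\eta^{-12}h(x_j)^2
\end{equation}
for all but $3\eta M$ of the indices with $\tau_j(t)>\sigma$.

\emph{Step 3: indices with $\tau_j(t)\le\sigma$.}
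The vectors $v_j:=H(t)^{-1/2}a_j/f(x_j)$ satisfy $\sum_jv_jv_j^\top=I$ and $\|v_j\|^2=\tau_j(t)$.
Take $S$ from (F3).
There is a linear map $Q:\R^S\to\R^r$ with $\ip{Qy,v_j}=y_j$ for $j\in S$ and $\|Q\|^2\le4M/r$.
If $y$ is uniform on $\{-1,1\}^S$ and $\tau_j(t)\le\sigma$, then
\[
 \E{\ip{Qy,v_j}^2}=\|Q^\top v_j\|^2\le\frac{4M\sigma}r=4\eta^3 .
\]
By Chebyshev's inequality, we can fix $y$ such that $|\ip{Qy,v_j}|\le\eta$ for all but $4\eta M$ of these indices.
Replacing $y$ by $-y$ if necessary, we may assume that $S^+:=\{j\in S\mid y_j=1\}$ has at least $r/14$ elements.
Put $\tilde f:=f-H(t)^{-1/2}Qy$, so that $\tilde f(x_j)=(1-\ip{Qy,v_j})f(x_j)$. Then
\begin{equation}\label{eq:low}
 |\tilde f(x_j)-f(x_j)|\le\eta|f(x_j)|
\end{equation}
for all but $4\eta M$ of the indices with $\tau_j(t)\le\sigma$.
Moreover, $\tilde f$ belongs to the subspace $V_{S^+}$ of functions vanishing at every $x_j$ with $j\in S^+$.
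These conditions are linearly independent, so $\dim V_{S^+}\le13r/14$.

\emph{Step 4: construction of the spaces.}
Associate with $f$ the $2J+1$ disjoint sets
\[
 E_*:=\{|\tilde f-f|\le\eta|f|\},\qquad
 E_l:=\{e^{l\eta}h^2\le|ff_0|<e^{(l+1)\eta}h^2\}\setminus E_*\quad(-J\le l<J).
\]
By \eqref{eq:vc}, \eqref{eq:high} and \eqref{eq:low}, their union has $\nu$-measure at least $1-8\eta$.
Define the \emph{type} of $f$ to consist of its piece, the set $S^+$, and the traces of these sets on $\{x_1,\ldots,x_M\}$.
The number of types is at most
\[
 (L+1)^M2^M(2J+2)^M\le\exp(r\eta^{-7}).
\]
Fix one function of each type, and denote its sets by $E_*',E_l'$.
For $f$ of that type, the symmetric differences $E_*\triangle E_*'$ and $E_l\triangle E_l'$ belong to $\mathcal C$ and contain no $x_j$.
By \eqref{eq:vc}, their total $\nu$-measure is at most $(2J+1)C\eta^3\le\eta$.

Let $\mathcal U'$ be the family given by the induction hypothesis for $V_{S^+}$ and $\rho':=\rho-10\eta$.
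For each type and each $U'\in\mathcal U'$, include in $\mathcal U$ the space of all functions
\begin{equation}\label{eq:space}
 g=\one_{E_*'}\,g'+\sum_{l=-J}^{J-1}\one_{E_l'}\,\frac{e^{l\eta/2}h'}{\sqrt{|f_0|}},\qquad g'\in U',\ h'\in V .
\end{equation}
Here $f_0$ depends only on the type, and it does not vanish on any $E_l'$.
This space has dimension at most $13r+r=14r$.

Given a generic $f$, take $h'=h$, and take for $g'$ the function that the induction hypothesis provides for $\tilde f$.
On $E_l\cap E_l'$, we have $e^{-\eta}|f|\le g^2\le|f|$.
On $E_*\cap E_*'$, outside a set of measure $\rho'$, we have $e^{-\rho'-2\eta}|f|\le g^2\le e^{\rho'+2\eta}|f|$.
The total exceptional measure is at most $\rho'+9\eta$.
So the assertion holds for generic $f$ with $\rho-\eta$ in place of $\rho$.

Any nonzero $f\in V$ is nonzero $\nu$-almost everywhere.
Hence a sufficiently close generic function agrees with it up to a factor $e^{\pm\eta}$ outside a set of measure $\eta$, and the assertion follows for $f$.
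For $f=0$, take $g=0$. Finally,
\[
 \log|\mathcal U|\le r\rho^{-7}\left(\eta_0^{-7}+\frac{13}{14}(1-10\eta_0)^{-7}C_0\right).
\]
Take $\eta_0$ small enough that also $\frac{13}{14}(1-10\eta_0)^{-7}\le\frac{19}{20}$.
Then $C_0:=20\eta_0^{-7}$ closes the induction.
\end{proof}

\section{Uniform bounds of $p^\ve_{n,\X}$ via the spectral gap}\label{sec:markov}
In this section, $\X$ is a Markov sample with gap $\gamma$ and $\mu$ is the law of $X$.
Fix $\delta\in(0,1)$ and put
\begin{equation}\label{eq:par}
 \eta:=(\delta/6)^2,\qquad j:=\lceil\log_4(6/\delta)\rceil,\qquad\rho:=\frac\eta{24j}.
\end{equation}
Note that $4^{-j}\le\sqrt\eta$ and $\rho^{-7}\le C\delta^{-15}$.
We first treat separating functions that are negative on most of a fixed set.

\begin{prop}\label{prop:local}
Suppose that $\mu$ is absolutely continuous, and let $B$ be a Borel set with $\mu(B)>0$.
Let $\mathcal E_B$ be the event that some affine function $f$ with $\mu(B\cap\{f>0\})\le\rho\mu(B)$ is positive at all of $X_1,\ldots,X_n$.
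Then
\[
 \P{\mathcal E_B}\le\exp\left(C\rho^{-7}d-(1-\delta)\gamma\mu(B)n\right).
\]
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:root} to $\nu:=\mu(\,\cdot\mid B)$ and the space $V$ of all affine functions.
Fix $U\in\mathcal U$, and identify $V\times U$ with $\R^s$, where $s\le15(d+1)$.
For $w=(f,g)$ with $f(x)\ne0$, put
\[
 \chi_x(w):=\frac{(g(x)^2-f(x))^2}{2(g(x)^4+f(x)^2)}\in[0,1].
\]
If $f(x)>0$, then $\chi_x(w)\le1/2$.
If $f(x)<0$ and $g(x)^2=e^a|f(x)|$ with $|a|\le\rho$, then $1-\chi_x(w)=\frac12(1-1/\cosh a)\le\rho^2/4$.

By dominated convergence, the set
\[
 O:=\left\{w=(f,g)\,\middle|\,f\not\equiv0,\ \int(1-\chi_x(w))\dd\nu(x)<3\rho\right\}
\]
is open.
Let $\mathcal F_U$ be the event that the random open set
\[
 O_\X:=\{(f,g)\in O\mid f(X_t)>0\text{ for all }t\le n\}
\]
is nonempty.
Proposition \ref{prop:root} and the estimate for $1-\chi_x$ show that $\mathcal E_B\subset\bigcup_{U\in\mathcal U}\mathcal F_U$.
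So it suffices to bound $\P{\mathcal F_U}$, which we may assume positive.

On $\mathcal F_U$, draw $w$ from the standard Gaussian measure conditioned on $O_\X$.
Let $\lambda$ be the law of $w$ given $\mathcal F_U$.
It is a deterministic, absolutely continuous measure carried by $O$.
For fixed $x$, the values $f(x)$ and $g(x)$ are linear forms in $w$.
Apply Lemma \ref{lem:rat} to $\lambda$, with $r=4j$ and $k=\lceil16j/\eta\rceil s$, and to the polynomials
\[
 u=(2g(x)^4+2f(x)^2)^j,\qquad v=(g(x)^2-f(x))^{2j}.
\]
We obtain unit vectors $\psi_w$ that do not depend on $x$, and matrices $G_x$ that are Borel in $x$, of size $D\le(e(1+1/\rho))^s$.

Put $S:=\int(I-G_x)\dd\nu(x)\succeq0$.
Since $1-\chi^{2j}\le2j(1-\chi)$, the second inequality in \eqref{eq:rat} gives
\[
 \int\ip{S\psi_w,\psi_w}\dd\lambda(w)\le6j\rho+\frac{4js}k\le\frac\eta2 .
\]
Thus $\ip{S\psi_w,\psi_w}\le\eta$ with probability at least $1/2$ given $\mathcal F_U$.
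Also, since $w\in O_\X$, the first inequality in \eqref{eq:rat} gives $\ip{G_{X_t}\psi_w,\psi_w}\le4^{-j}$ for every $t\le n$.
Define
\[
 W(x):=\begin{cases}\frac13\left(I+4^jG_x+\eta^{-1}S\right)&(x\in B),\\ I&(x\notin B).\end{cases}
\]
We have shown that
\begin{equation}\label{eq:half}
 \tfrac12\P{\mathcal F_U}\le\P{\text{some unit $\psi$ satisfies $\ip{W(X_t)\psi,\psi}\le1$ for all $t\le n$}}.
\end{equation}

It remains to estimate the mean of $W^{-1}$.
Decompose $y\in\R^D$ orthogonally as $y_1+y_2$, where $y_1$ is the spectral component for the eigenvalues of $S$ that are at most $\sqrt\eta$.
For $x\in B$, we have
\begin{align*}
 \tfrac13\ip{W(x)^{-1}y,y}
 &=\sup_z\left(2\ip{y_1+y_2,z}-\ip{(I+4^jG_x)z,z}-\eta^{-1}\ip{Sz,z}\right)\\
 &\le\ip{(I+4^jG_x)^{-1}y_1,y_1}+\sqrt\eta\,\|y_2\|^2 .
\end{align*}
By convexity of $a\mapsto1/(1+4^ja)$ on $[0,1]$, we have $(I+4^jG_x)^{-1}\preceq I-G_x+4^{-j}I$.
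Integrating in $x$, we obtain $\int W^{-1}\dd\nu\preceq3(\sqrt\eta+4^{-j})I\preceq\delta I$, and hence
\[
 \int W^{-1}\dd\mu\preceq\bigl(1-(1-\delta)\mu(B)\bigr)I .
\]
Lemma \ref{lem:hit} and \eqref{eq:half} now give $\P{\mathcal F_U}\le4D\exp(-(1-\delta)\gamma\mu(B)(n-1))$.
Summing over $U\in\mathcal U$ completes the proof.
\end{proof}

Choosing $B$ from a net of all halfspaces would cost a factor $\log(1/\alpha_X^\ve)$.
To avoid this, we generate the sets $B$ from an auxiliary independent sample.
We use the nearest-point construction of \citet{hlo}, together with the sampling arguments of \citet{cs89} and \citet{gw01}.
For a unit vector $c$, write $H_c:=\{x\mid\ip{c,x}>\ve\}$.

\begin{lem}\label{lem:loc}
Suppose that $\mu$ is absolutely continuous, and let $m$ be a positive integer.
There is a random finite family $\mathcal B$ of Borel sets, each of measure at least $\alpha_X^\ve$, such that
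\begin{itemize}
\item[(i)] $\E{\sum_{B\in\mathcal B}e^{-m\mu(B)}}\le2^d$;
\item[(ii)] for each unit vector $c$, with probability at least $1/2$, some $B\in\mathcal B$ satisfies $\mu(B\cap H_c)\le2d/m$.
\end{itemize}
\end{lem}
\begin{proof}
Let $Y_1,\ldots,Y_{m+1}$ be independent with law $\mu$.
For a nonempty index set $J$, let $h_J$ be the point of $\cv\{Y_i\}_{i\in J}$ nearest to the origin, and put $B_J:=\{x\mid\ip{x,h_J}<\|h_J\|^2\}$.
No $Y_i$ with $i\in J$ lies in $B_J$. Put also $B_\emptyset:=\R^d$.

Call $I$ a \emph{basis} if $I=\emptyset$, or if $\|h_I\|>\ve$ and $Y_i\in\partial B_I$ for all $i\in I$.
Almost surely, every basis $I$ has at most $d$ elements, and no $Y_i$ with $i\notin I$ lies on $\partial B_I$.
If $\|h_J\|>\ve$, then $I(J):=\{i\in J\mid Y_i\in\partial B_J\}$ is a basis with $h_{I(J)}=h_J$. Put $I(\emptyset):=\emptyset$.
Let $\mathcal B$ consist of the sets $B_I$ for bases $I\subset\{1,\ldots,m\}$.
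Each includes the complement of some $H_c$, so it has measure at least $\alpha_X^\ve$.

For (i), let $J$ be an independent, uniformly random subset of $\{1,\ldots,m\}$.
Consider the event that $I$ is a basis, $I\subset J$, and no $Y_i$ with $i\in J\setminus I$ lies in $B_I$.
It forces $B_J=B_I$ and $I=I(J)$ almost surely, so these events are disjoint for different $I$.
Given $(Y_i)_{i\in I}$ for which $I$ is a basis, its probability is
\[
 2^{-|I|}\left(1-\frac{\mu(B_I)}2\right)^{m-|I|}\ge2^{-d}e^{-m\mu(B_I)} .
\]
Taking expectations and summing over $I$ gives (i).

For (ii), let $J:=\{i\le m\mid Y_i\in H_c\}$ and $J':=\{i\le m+1\mid Y_i\in H_c\}$.
Then $B_J\in\mathcal B$.
If $Y_{m+1}\in B_J\cap H_c$, then $m+1\in I(J')$, since otherwise $B_{J'}=B_J$.
By exchangeability, $\P{m+1\in I(J')}\le d/(m+1)$.
Hence $\E{\mu(B_J\cap H_c)}\le d/m$, and Markov's inequality gives (ii).
\end{proof}

We can now prove the main result.

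\begin{thm}\label{thm:main}
Let $\X$ be an arbitrary $d$-dimensional Markov sample with gap $\gamma$.
For all $\ve\ge0$, $\delta\in(0,1)$ and $n\ge1$,
\[
 1-p_{n,\X}^\ve\le\exp\left(C\delta^{-15}d-(1-\delta)\gamma\alpha_X^\ve n\right).
\]
In particular, if $\alpha_X>0$, then
\[
 \frac1{2\alpha_X}\le N_\X\le\frac{Cd}{\gamma\alpha_X}.
\]
\end{thm}
\begin{proof}
We may assume $\alpha:=\alpha_X^\ve>0$.
Suppose first that $\mu$ is absolutely continuous.
With $\rho$ as in \eqref{eq:par}, put $m:=\lceil2d/(\rho\alpha)\rceil$, so that $m\alpha\le3d/\rho$.
If $(1-\delta)\gamma n<m$, the claimed bound exceeds $1$ for a suitable $C$.
Otherwise, take $\mathcal B$ from Lemma \ref{lem:loc}, independently of $\X$.

If the hull of $X_1,\ldots,X_n$ is at distance more than $\ve$ from the origin, it lies in $H_c$, where $c$ is the direction of its nearest point.
Given such a sample, with probability at least $1/2$ some $B\in\mathcal B$ satisfies $\mu(B\cap H_c)\le\rho\alpha\le\rho\mu(B)$.
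The function $f(x)=\ip{c,x}-\ve$ then shows that $\mathcal E_B$ occurs.
By Fubini's theorem, Proposition \ref{prop:local} and Lemma \ref{lem:loc}(i),
\begin{align*}
 1-p_{n,\X}^\ve
 &\le2\,\E{\sum_{B\in\mathcal B}\exp\left(C\rho^{-7}d-(1-\delta)\gamma\mu(B)n\right)}\\
 &\le2^{d+1}\exp\left(C\rho^{-7}d-((1-\delta)\gamma n-m)\alpha\right).
\end{align*}
This is the desired bound.

For general $\mu$, we use the smoothing device of \citet{hlo}.
Let $\xi_1,\xi_2,\ldots$ be uniform on the unit ball, independent of each other and of the chain.
The chain $(Z_t,\xi_t)$ also has gap $\gamma$.
Indeed, write $\phi(z,\xi)=\phi_1(z)+\phi_2(z,\xi)$, where $\phi_1$ is the average over $\xi$.
The left side of \eqref{eq:gap} for the new chain is then $\int\phi_1(I-P)\phi_1\dd\pi+\|\phi_2\|_{L^2}^2\ge\gamma\Var(\phi)$.
For $a>0$, the vectors $X_t':=X_t+a\xi_t$ have a density, and
\[
 \alpha_{X'}^{\ve+a}\ge\alpha_X^\ve,\qquad p_{n,\X}^{\ve+2a}\ge p_{n,\X'}^{\ve+a}.
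\]
Apply the first case to $\X'$ and let $a\searrow0$.

The upper bound on $N_\X$ follows by taking $\delta=1/2$ and $\ve=0$.
The lower bound is as in the independent case: a hull containing the origin has a sample point in every closed halfspace containing the origin, so $p_{n,\X}\le n\alpha_X$.
\end{proof}

\section{Bounds of $N_\X$ under pairwise independence}\label{sec:pair}
\citet{hlo} observed that a centered isotropic vector bounded by $B$ has depth at least $1/(2B^2)$ at the origin.
There is a converse if we are allowed to rescale each point.

\begin{prop}\label{prop:center}
Let $X$ have an absolutely continuous law $\mu$ on $\R^d$, with $\alpha_X>0$.
There are a Borel function $w\ge0$ and a positive definite matrix $A$ such that $Y:=w(X)AX$ satisfies
\[
 \E{Y}=0,\qquad\E{YY^\top}=I,\qquad\|Y\|^2\le d/\alpha_X .
\]
\end{prop}
\begin{proof}
For $\|c\|\le1$, let $q_c(x)$ be the function $1-\|c\|+\|c\|\one_{\{\ip{c,x}\le0\}}$ divided by its $\mu$-integral.
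Then $0\le q_c\le1/\alpha_X$, and $c\mapsto q_c$ is continuous in $L^1(\mu)$.
Let $A_c$ be the matrix of Lemma \ref{lem:iso} for the measure $q_c\mu$, and put
\[
 Y_c:=\sqrt{d\,q_c(X)}\,\frac{A_cX}{\|A_cX\|}.
\]
Each $Y_c$ has the last two required properties.
The vector field $\Psi(c):=A_c^{-1}\E{Y_c}$ is continuous on the unit ball.
On the sphere, $q_c$ vanishes where $\ip{c,x}>0$, so $\ip{c,\Psi(c)}\le0$.
If $\Psi$ had no zero, then $\Psi/\|\Psi\|$ would be a continuous self-map of the ball without a fixed point, contradicting Brouwer's theorem.
\end{proof}

\begin{thm}\label{thm:pair}
Let $X_1,X_2,\ldots$ be pairwise independent copies of an arbitrary $d$-dimensional random vector $X$ with $\alpha_X>0$. Then
\[
 1-p_{n,\X}\le\frac{8d^2}{\alpha_Xn},\qquad N_\X\le\left\lceil\frac{16d^2}{\alpha_X}\right\rceil .
\]
\end{thm}
\begin{proof}
Suppose first that $X$ has a density.
Let $Y_i:=w(X_i)AX_i$ be as in Proposition \ref{prop:center}, and put $\bar Y:=\frac1n\sum_{i=1}^nY_i$ and $\Sigma:=\frac1n\sum_{i=1}^nY_iY_i^\top$.
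If the hull of the $X_i$ misses the origin, some unit vector $u$ satisfies $0\le\ip{u,Y_i}\le\sqrt{d/\alpha_X}$ for all $i\le n$.
Then $\ip{\Sigma u,u}\le\sqrt{d/\alpha_X}\,\|\bar Y\|$, and so
\[
 1\le\|\Sigma-I\|_{\mathrm{HS}}+\sqrt{d/\alpha_X}\,\|\bar Y\| .
\]
By pairwise independence,
\[
 \E{\|\Sigma-I\|_{\mathrm{HS}}^2}\le\frac{\E{\|Y\|^4}}n\le\frac{d^2}{\alpha_Xn},\qquad\E{\|\bar Y\|^2}=\frac dn .
\]
Markov's inequality for the square gives $1-p_{n,\X}\le4d^2/(\alpha_Xn)$.

In general, pass to $X_i':=X_i+a\xi_i$ as in the proof of Theorem \ref{thm:main}.
These vectors are pairwise independent.
We have $\alpha_{X'}\ge\alpha_X/2$ by the symmetry of $\xi_i$, and $p^a_{n,\X}\ge p_{n,\X'}$.
Letting $a\searrow0$ completes the proof.
\end{proof}

\section{Application}\label{sec:app}
Theorem \ref{thm:main} carries the two main applications in \citet{hlo} over to Markov samples.

\paragraph{Cubature from one trajectory}
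Let $F=(F_1,\ldots,F_d)$ consist of $\pi$-integrable test functions, and let $X_t=F(Z_t)$.
Once $\E{X}$ lies in the hull of $X_1,\ldots,X_n$, Carath\'eodory's theorem gives an exact cubature formula with nonnegative weights on at most $d+1$ visited states.
Suppose that $X$ has nonsingular covariance, and that every marginal $Y$ of $X-\E{X}$ with unit variance satisfies $\E{|Y|^3}\le L$.
Two applications of the Cauchy--Schwarz inequality give $\E{|Y|}\ge1/L$ and $\P{Y\le0}\ge(\E{|Y|}/2)^2\ge1/(4L^2)$.
Hence
\[
 N_\X(\E{X})\le CL^2d/\gamma .
\]
If the initial law is not $\pi$ but has density at most $e^b$ with respect to $\pi$, the failure probability grows by a factor of at most $e^b$.
So $CL^2(d+b)/\gamma$ steps suffice, without burn-in or thinning.

\paragraph{Deterministic interior bodies}
Let $X$ be symmetric, and suppose that $K^\alpha(X):=\{\theta\mid\alpha_X(\theta)\ge\alpha\}$ is nonempty, where $\alpha>0$.
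For $\ve\in(0,1)$, there are at most $(1+2/\ve)^d$ points of $K^\alpha(X)$ whose convex hull includes $(1-\ve)K^\alpha(X)$ \citep[Section 5]{hlo}.
Apply Theorem \ref{thm:main} to each of them and take a union bound.
It follows that $\cv\{X_1,\ldots,X_n\}\supset(1-\ve)K^\alpha(X)$ with probability at least $1-q$, provided that
\[
 n\ge\frac C{\gamma\alpha}\left(d\log\frac2\ve+\log\frac1q\right).
\]

\section{Concluding remarks}\label{sec:end}
The largest possible value of $\alpha_XN_\X$ has order $d$ for independent samples.
We have shown that it has order $d/\gamma$ for Markov samples with gap $\gamma$, and order $d^2$ for pairwise independent samples.
In the Markov case, the coefficient of $\gamma\alpha_Xn$ in the exponent is also optimal.
We have not determined the best constant in front of $d/\gamma$.
The one produced by Proposition \ref{prop:root} is very large, so for independent samples our argument does not improve the constant $3$ in \eqref{eq:hlo}.

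\appendix
\section{Extreme examples}\label{sec:ex}

\begin{eg}[Markov samples]
Let $d\ge1$, $\gamma\in(0,1]$ and $\alpha\in(0,1/2]$.
Let $X$ be standard Gaussian with probability $2\alpha$ and equal to $e_1$ otherwise, so that $\alpha_X=\alpha$.
At each step, redraw the current point from this law with probability $\gamma$, and keep it otherwise.
This chain has gap $\gamma$.

It stays in the halfspace $\{\ip{e_1,x}>0\}$ for $n$ steps with probability $(1-\alpha)(1-\gamma\alpha)^{n-1}$.
Taking $\gamma\alpha$ small and $n$ large shows that the factor $1-\delta$ in Theorem \ref{thm:main} cannot be replaced by any constant greater than $1$.

Almost surely, $e_1$ and any $d-1$ of the Gaussian draws are linearly independent.
For $d\ge2$, absorbing the origin therefore requires at least $d-1\ge d/2$ Gaussian draws after time $1$.
Their expected number is at most $2\gamma\alpha n$, so $p_{n,\X}\le4\gamma\alpha n/d$.
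For $d=1$, the same bound holds because absorption requires a change of sign, which has probability at most $2\gamma\alpha$ at each step.
Hence
\[
 N_\X\ge\frac d{8\gamma\alpha}.
\]
\end{eg}

\begin{eg}[Pairwise independent samples]
Let $d\ge4$, $r:=d-1$ and $\alpha\in(0,1/5]$.
Let $q=2^k$ be the largest power of two not exceeding $r(r-1)/4$.
Choose $a_1,\ldots,a_r\in\mathbb F_2^k$ and $b_1,\ldots,b_r\in\mathbb F_2$ independently and uniformly.
By the standard affine construction, the $q$ vectors
\[
 \bigl((-1)^{a_l\cdot z+b_l}\bigr)_{l=1}^r,\qquad z\in\mathbb F_2^k,
\]
are pairwise independent and uniform on $\{-1,1\}^r$.
Concatenate independent blocks of this kind to obtain a sequence $\xi_1,\xi_2,\ldots$.
Fix $v\in\R^r$ with $\|v\|_1\le1$ whose coordinates have distinct absolute values.
Let $s_1,s_2,\ldots$ be Bernoulli variables with mean $4\alpha$, independent of each other and of the $\xi_i$, and put
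\[
 X_i:=\begin{cases}(\xi_{s_1+\cdots+s_i}+v,\,-1)&(s_i=1),\\ (0,1)&(s_i=0).\end{cases}
\]
Conditioning on $(s_i)$ shows that these vectors are identically distributed and pairwise independent.

We check that $\alpha_X\ge\alpha$.
Let $c=(u,t)$. If $t\le0$, the atom $(0,1)$ gives $\P{\ip{c,X}\le0}\ge1-4\alpha\ge\alpha$.
If $t>0$, separate a largest coordinate of $u$ from the others.
By symmetry, $\ip{u,\xi_1}\le-\|u\|_\infty$ with probability at least $1/4$, and then $\ip{u,\xi_1+v}\le0$.
So again $\P{\ip{c,X}\le0}\ge\alpha$.

With probability at least $1-\exp(-r(r-1)/(2q))>3/4$, we have $a_l=a_{l'}$ for some $l\ne l'$ in the first block.
In that case $\xi_1,\ldots,\xi_q$ are all orthogonal to one vector $u=\pm e_l\pm e_{l'}$, and we can choose its sign so that $\ip{u,v}>0$.
If $n\le q/(16\alpha)$, then $s_1+\cdots+s_n\le q$ with probability at least $3/4$.
When both events occur, the vector $(u,\ip{u,v}/2)$ has positive inner product with all of $X_1,\ldots,X_n$.
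Thus $p_{n,\X}<1/2$ for such $n$, and
\[
 N_\X>\frac q{16\alpha}>\frac{(d-1)(d-2)}{128\,\alpha}\ge\frac{(d-1)(d-2)}{128\,\alpha_X}.
\]
This matches Theorem \ref{thm:pair} up to an absolute constant.
\end{eg}

\end{document}
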